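\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\VCSP}{VCSP}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
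\newcommand{\calO}{\mathcal{O}}

\title{\Large\bf Structural Restrictions for General-Valued Hybrid CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Valued Constraint Satisfaction Problem (VCSP) is given by a language $\Gamma$ of cost
functions and a relational structure $\bR$ that says where they are applied. In the
\emph{hybrid} setting $\Gamma$ is fixed and $\bR$ is confined to a class $\calH$. Kolmogorov,
Rol\'inek and Takhanov studied classes closed under inverse homomorphisms. They showed that
such a class cannot make a hard language tractable if its chromatic number is unbounded, for
crisp languages and, under an extra assumption on $\calH$, for conservative valued languages.
Other valued languages, including the finite-valued ones, were left open.

We prove this statement for all valued languages, without the extra assumption. We also
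classify every class $\calH$ closed under inverse homomorphisms: for each valued language,
computing the optimal value on $\calH$ is either tractable or NP-hard, according to an
algebraic criterion.

The main tool is a sparsification theorem. In an instance of a tractable language, any
distribution over feasible assignments can be replaced by one of constant support size, while
the expected cost of each constraint grows by at most $\varepsilon$ times its range. The
constant does not depend on the size of the instance.
\end{abstract}

\section{Introduction}

The \emph{valued constraint satisfaction problem} (VCSP) asks to minimize a weighted sum of
cost functions, each applied to a few variables over a finite domain. Functions with values in
$\{0,\infty\}$ give the ordinary CSP, and functions with finite values give problems such as
{\sc Max Cut}. If the set $\Gamma$ of cost functions is fixed and their scopes are arbitrary,
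the complexity is known. The problem is tractable when $\Gamma$ has a cyclic fractional
polymorphism, and NP-hard otherwise \cite{Bul,KKR,KO,Zhuk}.

The scopes of an instance form a relational structure $\bR$. One may hope to escape hardness by
requiring $\bR$ to lie in a class $\calH$. This paper determines when that succeeds for classes
closed under inverse homomorphisms, or \emph{up-closed} classes. Examples are acyclic digraphs,
$k$-colorable graphs and graphs without short odd cycles.

{\bf Related work.} Kolmogorov, Rol\'inek and Takhanov \cite{KRT} introduced this question,
together with the \emph{lifted language} $\Gamma_\bR$ and a chromatic number $\chi$ for
relational structures. They proved that an up-closed class with $\chi(\calH)=\infty$ leaves the
complexity of $\Gamma$ unchanged in two cases. In the first, $\Gamma$ is crisp and obeys the
algebraic dichotomy conjecture, as all crisp languages are now known to do \cite{Bul,Zhuk}. In
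the second, $\Gamma$ contains all $\{0,1\}$-valued unary functions (it is \emph{conservative})
and $\calH$ does not restrict unary relations. Their proof colors the elements of $\bR$ by a
bounded number of operations. They pointed out that it does not extend easily to finite-valued
languages, whose fractional polymorphisms can have large supports.

Takhanov \cite{Tak} asked when tractability of all $\Gamma_\bR$ with $\bR\in\calH$ implies
tractability on $\calH$. For crisp and for conservative languages he reduced this to the class
of structures homomorphic to one finite structure built from $\Gamma$. Guzm\'an-Pro and Martin
\cite{GM} proved a dichotomy for crisp CSPs whose input is promised to map to a fixed finite
structure. They also showed that hard digraph homomorphism problems stay hard on acyclic inputs
with no long directed path. The crisp case of our results can be assembled from these three
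papers and is not claimed as new. We know of no earlier result of this kind for arbitrary
finite-valued or general-valued languages.

{\bf Our results.} We show that an up-closed class of unbounded chromatic number leaves the
complexity of \emph{every} valued language unchanged (Theorem~\ref{th:main}). More precisely, we
attach to each $\Gamma$ an up-closed class $\calH_\Gamma$. On an up-closed class $\calH$, the
optimal value can be computed in polynomial time if $\calH\subseteq\calH_\Gamma$, and computing
it is NP-hard otherwise (Theorem~\ref{th:dich}). If $\Gamma$ is NP-hard, then $\calH_\Gamma$ has
bounded chromatic number (Theorem~\ref{th:bounded}).

The obstacle noted in \cite{KRT} is removed by Theorem~\ref{th:sparse}. It lets us approximate a
fractional polymorphism of $\Gamma_\bR$ by a number of operations that does not depend on $\bR$.
The model for this theorem is submodularity. There, a distribution over sets can be uncrossed
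into a chain, and a few evenly spaced members of the chain approximate all constraints at once.
In general there is no lattice to work with. We replace it by a polytope whose faces are exactly
the subalgebras of a suitable algebra.

{\bf Organization.} Sec.~\ref{sec:prelim} contains definitions and the results we quote.
Sec.~\ref{sec:results} states our theorems and two implications. Sec.~\ref{sec:cyclic} prepares
two algebraic lemmas, and Sec.~\ref{sec:sparse}--\ref{sec:dich} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

We assume $P\neq NP$, and \emph{tractable} means solvable in polynomial time. Domains,
structures and languages are finite, and domains are nonempty. Operations act on tuples
coordinatewise. We write $[k]=\{1,\dots,k\}$.

\subsection{Fixed template VCSP}

A \emph{cost function} is a map $f\colon D^n\to\mathbb Q\cup\{\infty\}$, and $\dom f$ is the set
where it is finite. Relations are identified with $\{0,\infty\}$-valued (\emph{crisp})
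functions. A \emph{valued language} is a tuple $\Gamma=(D,f_1,\dots,f_k)$. An instance $\calI$
of $\VCSP(\Gamma)$ consists of a structure $\bR=(V,r_1,\dots,r_k)$ with matching arities and
positive rational weights $w_i(\bv)$. Its objective is
\[
f_\calI(h)=\sum_{i\in[k]}\sum_{\bv\in r_i}w_i(\bv)\,f_i(h(\bv)),\qquad h\colon V\to D .
\]
An assignment is \emph{feasible} if its cost is finite. The \emph{search version} asks for a
minimizer, and the \emph{value version} asks for $\opt(\calI)=\min f_\calI$.

\subsection{Polymorphisms}

An operation $g\colon D^m\to D$ is a \emph{polymorphism} of $\Gamma$ if it preserves every
$\dom f_i$. These operations form the set $\Pol^{(m)}(\Gamma)$. A probability distribution
$\omega$ on $m$-ary operations \emph{improves} a function $f$ with values in
$\mathbb R\cup\{\infty\}$ if
\begin{equation}\label{eq:fpol}
\E_{g\sim\omega}\,f(g(\bx^1,\dots,\bx^m))\le\frac1m\sum_{j=1}^m f(\bx^j)
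\qquad\text{for all }\bx^1,\dots,\bx^m\in\dom f .
\end{equation}
It is a \emph{fractional polymorphism} of $\Gamma$ if it improves every $f_i$. Let
$\Pol^+(\Gamma)$ be the union of the supports of all fractional polymorphisms. This set contains
the projections $\pi_j$, as the uniform distribution on them shows. It is also closed under
composition, as one sees by composing independent samples.

An operation of arity $m\ge2$ is \emph{cyclic} if $g(x_1,\dots,x_m)=g(x_2,\dots,x_m,x_1)$ for all
arguments. An operation is \emph{idempotent} if $g(x,\dots,x)=x$ for all $x$. A fractional
polymorphism is cyclic if every operation in its support is.

\subsection{The dichotomy theorem}

We quote three results. The formulations of the first two for languages that need not be cores
can be found in \cite[Sec.~2]{Kol}.

\begin{theorem}[\cite{Bul,KKR,KO,Zhuk}]\label{th:known}
If $\Gamma$ has a cyclic fractional polymorphism, then $\VCSP(\Gamma)$ is tractable. Otherwise it
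is NP-hard, already in the value version.
\end{theorem}

For an instance $\calI$ and sets $K=(K_v)_{v\in V}$ with $K_v\subseteq D$, let $\BLP(\calI,K)$ be
the minimum of
\[
\sum_{i\in[k]}\sum_{\bv\in r_i}w_i(\bv)\,\E_{\bx\sim\mu_{i,\bv}}f_i(\bx).
\]
Here $\mu_{i,\bv}$ ranges over distributions on $\dom f_i$ and $\mu_v$ over distributions on
$K_v$, and the $j$-th marginal of $\mu_{i,\bv}$ must equal $\mu_{v_j}$. The value is $\infty$ if
this linear program is infeasible.

\begin{theorem}[\cite{KKR}]\label{th:blp}
Let $\calI$ be an instance of a language with a cyclic fractional polymorphism, and let
$Z_v=\{h(v): h\text{ is feasible for }\calI\}$. Then $\BLP(\calI,Z)=\opt(\calI)$.
\end{theorem}

\begin{theorem}[\cite{BK}]\label{th:bk}
Let $c$ be an idempotent cyclic operation on a finite set $A$, and let $p>|A|$ be prime. Then
some composition of $c$ and projections is a cyclic operation of arity $p$.
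\end{theorem}

\subsection{Hybrid VCSP setting}

The notions in this subsection come from \cite{KRT}. A \emph{structural restriction} is a class
$\calH$ of structures of one signature. The problem $\VCSP_\calH(\Gamma)$ consists of the
instances with $\bR\in\calH$. The class is \emph{up-closed} if it contains every structure that
has a homomorphism to one of its members.

\begin{definition}
A coloring of the elements of $\bR$ is \emph{improper} if a single color class contains all
entries of some tuple of $r_i$, for every $i\in[k]$. Otherwise it is \emph{proper}. The
\emph{chromatic number} $\chi(\bR)$ is the least number of colors in a proper coloring, or
$\infty$ if there is none. We put $\chi(\calH)=\sup_{\bR\in\calH}\chi(\bR)$.
\end{definition}

\begin{definition}
A restriction $\calH$ is \emph{effective} for a class of languages if the class contains some
$\Gamma$ with $\VCSP(\Gamma)$ NP-hard and $\VCSP_\calH(\Gamma)$ tractable. It is
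\emph{ineffective} if, for each $\Gamma$ in the class of the same signature as $\calH$, the two
problems are both tractable or both NP-hard.
\end{definition}

The \emph{lifted language} $\Gamma_\bR$ has domain $V\times D$, the disjoint union of the
\emph{sorts} $D_v=\{v\}\times D$. It contains each $D_v$ as a unary relation. For each $i$ and
each $\bv=(v_1,\dots,v_n)\in r_i$ it also contains a function $f_i^\bv$, which is a copy of $f_i$
on $D_{v_1}\times\dots\times D_{v_n}$ and is $\infty$ elsewhere.

A polymorphism $g$ of $\Gamma_\bR$ induces an operation $g_v$ on $D$ for each $v$. We write
$g_\bv$ for the map that applies $g_{v_j}$ in the $j$-th coordinate. The values of $g$ on
arguments from different sorts are never used in \eqref{eq:fpol}, so we identify $g$ with the
family $(g_v)_{v\in V}$. If all $g_v$ are cyclic, then $g$ becomes cyclic once these unused
values are set to a constant.

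\begin{proposition}[\cite{KRT}]\label{prop:lift}
If $\calH$ is up-closed and $\bR\in\calH$, then $\VCSP(\Gamma_\bR)$ reduces to
$\VCSP_\calH(\Gamma)$ in polynomial time, in both versions.
\end{proposition}

We recall the reduction, since we need it for the value version. Each constraint confines each
of its variables to one sort. If a variable is confined to two sorts, the instance is
infeasible. Otherwise, replace each $f_i^\bv$ by $f_i$ and drop the constraints $D_v$. The
optimal value is unchanged, and the sorts define a homomorphism from the new structure to $\bR$.

\section{Our Results}\label{sec:results}

\begin{theorem}\label{th:main}
Every up-closed structural restriction $\calH$ with $\chi(\calH)=\infty$ is ineffective for the
class of all valued languages, in both the search and the value version.
\end{theorem}

This follows from two more precise statements. Define
\[
\calH_\Gamma=\{\bR:\Gamma_\bR\text{ has a cyclic fractional polymorphism}\}.
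\]
This class is up-closed, because a family $(g_v)$ can be pulled back along a homomorphism.

\begin{theorem}\label{th:bounded}
If $\Gamma$ has no cyclic fractional polymorphism, then $\chi(\calH_\Gamma)\le\kappa$ for an
integer $\kappa=\kappa(\Gamma)$ that is computable from $\Gamma$.
\end{theorem}

\begin{theorem}\label{th:dich}
Let $\Gamma$ be a valued language and $\calH$ an up-closed restriction of the same signature. If
$\calH\subseteq\calH_\Gamma$, then the value version of $\VCSP_\calH(\Gamma)$ is tractable.
Otherwise it is NP-hard.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\Gamma$ has a cyclic fractional polymorphism, both problems are tractable by
Theorem~\ref{th:known}. If not, $\calH\not\subseteq\calH_\Gamma$ by Theorem~\ref{th:bounded}. The
value version of $\VCSP_\calH(\Gamma)$ is then NP-hard by Theorem~\ref{th:dich}. Hence so are its
search version and $\VCSP(\Gamma)$.
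\end{proof}

\begin{corollary}
Let $\calH$ be up-closed, with at least one non-unary relation in its signature. In the value
version, $\calH$ is effective for valued languages if and only if $\chi(\calH)<\infty$. The same
holds for finite-valued languages.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:main}. If $\chi(\calH)<\infty$, then \cite{KRT} constructs an
NP-hard crisp language for which every member of $\calH$ is satisfiable. Replace $\infty$ by $1$
in this language. The result is finite-valued and NP-hard, and its optimal value on $\calH$ is
always $0$.
\end{proof}

\begin{remark}
Theorem~\ref{th:dich} fails for the search version. On $3$-colorable graphs, $3$-coloring has a
trivial value version and an NP-hard search version (compare \cite{Tak}). We do not classify the
search version on classes of bounded chromatic number.
\end{remark}

Next we state the sparsification theorem. Let $S\subseteq X^V$ be nonempty, and let $\calF$ be a
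finite family of functions $S\to\mathbb Q$. For $v\in V$, let $\theta_v$ be the equivalence
relation $x(v)=y(v)$ on $S$.

\begin{definition}
For a nonempty $S'\subseteq S$, let $\Lambda(S')$ be the language \emph{with domain $S'$} that
consists of the restrictions of the binary relations $\theta_v$ and of the unary functions
$F\in\calF$. We call $S'$ \emph{admissible} if $\Lambda(S')$ has a cyclic fractional
polymorphism.
\end{definition}

For example, take an instance of a language with a cyclic fractional polymorphism. Let $S$ be its
set of feasible assignments and $\calF$ the family of its individual constraints. Then $S$ is
admissible. We write $\osc F=\max_S F-\min_S F$.

\begin{theorem}\label{th:sparse}
Let $S\subseteq X^V$ be admissible, with $|X|\le d$, and let each $F\in\calF$ depend on at most
$n$ coordinates. Let $0<\varepsilon\le1$ and
\[
N=N(d,n,\varepsilon)=6^{\lceil 6d\ln(dn/\varepsilon)\rceil}.
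\]
Then for every distribution $\nu$ on $S$ there are $y_1,\dots,y_N\in S$ such that
\[
\frac1N\sum_{j=1}^N F(y_j)\le\E_\nu F+\varepsilon\osc F\qquad\text{for all }F\in\calF .
\]
\end{theorem}

Independent sampling from $\nu$ would give $N=O(\varepsilon^{-2}\log|\calF|)$. For our purpose it
is essential that $N$ depends on neither $|V|$ nor $|\calF|$.

\begin{remark}
One might try to prove Theorem~\ref{th:bounded} by coloring each $v$ with the approximate
distribution of $g_v$. This loses the correlations. Take the {\sc Max Cut} cost $f(x,y)=[x=y]$,
lifted over one edge. It is improved by the uniform distribution on the families $(\min,\max)$
and $(\max,\min)$. Both endpoints see the uniform distribution on $\{\min,\max\}$, yet that
distribution does not improve $f$.
\end{remark}

\subsection{Ordered VCSP}

Let $\bR_m$ be the structure on $[m]$ in which every relation consists of all strictly increasing
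tuples of its arity. Say that an instance has \emph{$m$ layers} if its structure maps to $\bR_m$.

\begin{corollary}
For every NP-hard valued language there is an $m$ such that the problem is NP-hard on instances
with $m$ layers, while the value version is tractable on instances with fewer layers.
\end{corollary}

\begin{proof}
Let $n$ be the largest arity. If $m>\kappa(n-1)$, every $\kappa$-coloring of $[m]$ has a class of
size at least $n$, and so is improper. Thus $\bR_m\notin\calH_\Gamma$ for large $m$. Take the
least such $m$ and apply Theorem~\ref{th:dich}.
\end{proof}

For a single binary cost function, this extends the theorem of \cite{GM} on acyclic inputs from
crisp to valued templates.

\subsection{Graphs without short odd cycles}

\begin{corollary}
Let $\Gamma$ be an NP-hard language made of one binary function and any number of unary ones. For
every $\ell$, the problem stays NP-hard when the binary constraints form an acyclic digraph whose
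underlying graph has no odd cycle shorter than $\ell$.
\end{corollary}

\begin{proof}
This class is up-closed. Take graphs of girth at least $\ell$ and arbitrarily large chromatic
number \cite{Erd}, orient them acyclically, and let all unary relations be full. This shows that
the class has unbounded chromatic number, so Theorem~\ref{th:main} applies.
\end{proof}

\section{Cyclic operations of fixed arity}\label{sec:cyclic}

The two lemmas of this section are variants of known arguments \cite{BK,KTZ,KO}. We prove them in
the form we need. For $m$-ary operations $c$ and $g$, put
\[
g^\sigma(x_1,\dots,x_m)=g(x_2,\dots,x_m,x_1),\qquad
c[g]=c\bigl(g,g^\sigma,\dots,g^{\sigma^{m-1}}\bigr).
\]
Then $c[g]^\sigma=c[g^\sigma]$. On a set preserved by $g$, the operation $c[g]$ is cyclic whenever
$c$ or $g$ is cyclic there. For $m=1$ we have $c[g]=c\circ g$.

\begin{lemma}\label{lem:expand}
For every $m$-ary $c\in\Pol^+(\Gamma)$, the language $\Gamma$ has a fractional polymorphism
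supported on $\calG=\{c[g]:g\in\Pol^{(m)}(\Gamma)\}$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma, some nonnegative combination of the inequalities \eqref{eq:fpol}
is violated by every member of $\calG$. In other words, there is a nonnegative combination
$\Psi(g)$ of terms $f_i(g(\bx^1,\dots,\bx^m))$, with $\bx^j\in\dom f_i$, such that
$\Psi(g)>\frac1m\sum_j\Psi(\pi_j)$ for all $g\in\calG$.

Put $\Psi'(g)=\sum_{j=0}^{m-1}\Psi(g^{\sigma^j})$. This is a combination of the same kind, and it
is invariant under shifts. Since $\calG$ is closed under shifts, $\Psi'>\Psi'(\pi_1)$ on $\calG$.

Let $g$ minimize $\Psi'$ over $\Pol^{(m)}(\Gamma)$. Its shifts are minimizers too. Take a
fractional polymorphism $\omega$ with $c\in\supp\omega$. By \eqref{eq:fpol} we have
$\E_{c'\sim\omega}\Psi'(c'[g])\le\Psi'(g)$, so $c[g]$ is a minimizer. Hence
$\Psi'(c[g])\le\Psi'(\pi_1)$, a contradiction.
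\end{proof}

\begin{lemma}\label{lem:arity}
Let $\Gamma$ have a cyclic fractional polymorphism. Suppose its domain is partitioned into sets
$E_v$ that are preserved by all polymorphisms, and let $p>\max_v|E_v|$ be prime. Then there are
nonempty sets $A_v\subseteq E_v$ such that:
\begin{itemize}
\item[(a)] some $p$-ary $t\in\Pol^+(\Gamma)$ preserves each $A_v$ and is idempotent and cyclic on
it;
\item[(b)] some unary fractional polymorphism is supported on maps that send each $E_v$ into
$A_v$;
\item[(c)] some $p$-ary fractional polymorphism is supported on operations that are cyclic on
each $E_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a unary $e\in\Pol^+(\Gamma)$ whose image $A$ is as small as possible, and put
$A_v=A\cap E_v$. Lemma~\ref{lem:expand} applied to $e$ gives (b).

Let $c\in\Pol^+(\Gamma)$ be cyclic, and put $\hat c(x)=e(c(x,\dots,x))$. The image of
$\hat c\circ e$ lies in $A$, so by minimality $\hat c$ permutes $A$. Choose $l\ge1$ such that
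$\hat c^{\,l}$ is the identity on $A$. Then $c'=\hat c^{\,l-1}\circ e\circ c$ belongs to
$\Pol^+(\Gamma)$, is cyclic, preserves each $A_v$, and is idempotent on $A$.

By Theorem~\ref{th:bk}, for each $v$ there is a $p$-ary composition $c_v$ of $c'$ and projections
that is cyclic on $A_v$. Start with $t=\pi_1$, and replace $t$ by $c_v[t]$ for each $v$ in turn.
Each step makes $t$ cyclic on $A_v$ and keeps it cyclic on the sets already treated. This proves
(a). For (c), apply Lemma~\ref{lem:expand} to $t(e(x_1),\dots,e(x_p))$.
\end{proof}

\section{Proof of Theorem \ref{th:sparse}}\label{sec:sparse}

For distributions on $S$, write $\mu\preceq\nu$ if $\E_\mu F\le\E_\nu F$ for all $F\in\calF$. For
$S'\subseteq S$, let $d_v(S')=|\{x(v):x\in S'\}|$. We will prove the following.

\begin{proposition}\label{prop:split}
Let $S$ be admissible and let $\nu$ be a distribution on $S$. There are admissible sets
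$S_1,\dots,S_6\subseteq S$ and distributions $\nu_j$ on $S_j$ with
$\frac16\sum_j\nu_j\preceq\nu$, such that every $v$ with $d_v(S)\ge2$ satisfies $d_v(S_j)<d_v(S)$
for at least one $j$.
\end{proposition}

We first deduce the theorem. Apply the proposition to $(S,\nu)$, then to each of the six
resulting pairs, and so on, for $r=\lceil6d\ln(dn/\varepsilon)\rceil$ rounds. This gives $N=6^r$
pairs $(S_j,\nu_j)$ with $\frac1N\sum_j\nu_j\preceq\nu$.

Fix $v$. When a set is split, the quantity $d_v-1$ never increases. If it is positive, its
average over the six parts drops by at least $1/6$. So each round multiplies the overall average
by at most $1-\frac1{6d}$, and the final average is at most $d\exp(-r/(6d))\le\varepsilon/n$. In
particular, coordinate $v$ is constant on all but an $\varepsilon/n$ fraction of the sets $S_j$.

It follows that each $F$ is constant on all but an $\varepsilon$ fraction of the $S_j$. Pick any
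$y_j\in S_j$. Then $F(y_j)=\E_{\nu_j}F$ if $F$ is constant on $S_j$, and
$F(y_j)\le\E_{\nu_j}F+\osc F$ otherwise. Averaging over $j$ proves Theorem~\ref{th:sparse}.

\subsection{Minimal admissible sets}

To prove Proposition~\ref{prop:split}, we may replace $(S,\nu)$ by $(S',\nu')$, where
$S'\subseteq S$ is admissible and $\nu'\preceq\nu$ is a distribution on $S'$. Indeed, coordinates
with $d_v(S')<d_v(S)$ then need no further attention. So for the rest of this section we assume:
\begin{equation}\label{eq:min}
\text{no proper admissible subset of $S$ carries a distribution $\mu\preceq\nu$.}
\end{equation}

Put $\Lambda=\Lambda(S)$ and $\calC=\Pol^+(\Lambda)$. Until the end of the section, fractional
polymorphisms are those of $\Lambda$. A \emph{subuniverse} is a nonempty set closed under
$\calC$, and a \emph{congruence} is an equivalence relation preserved by $\calC$. Every
subuniverse of $S$ is admissible, by restricting a cyclic fractional polymorphism. If a function
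$u\colon S\to\mathbb R$ is improved by all fractional polymorphisms, then its set of minimizers is
a subuniverse.

Constant operations are polymorphisms of $\Lambda$, because the $\theta_v$ are reflexive and the
functions $F$ are finite. A property of this kind is exploited for the block-finite languages of
\cite{KKR}, from which the first assertion of Lemma~\ref{lem:pair} could also be derived. The use
of a polytope and its edges is suggested by \cite{TZ}.

Let $L$ be the real linear span of $\calF$ and the constant functions.

\begin{lemma}\label{lem:linear}
(a) Every $u\in L$ satisfies \eqref{eq:fpol} with equality, for every fractional polymorphism.
(b) Every $u\colon S\to\mathbb R$ that is improved by all fractional polymorphisms lies in $L$.
\end{lemma}

\begin{proof}
Let $u$ be as in (b), and let $\mu$ minimize $\E_\mu u$ subject to $\mu\preceq\nu$. By linear
programming duality, there are $\lambda_F\ge0$ such that $\mu$ is supported on the minimizers of
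$u+\sum_F\lambda_FF$. These minimizers form a subuniverse, which equals $S$ by \eqref{eq:min}.
Thus $u+\sum_F\lambda_FF$ is constant, and (b) follows.

Taking $u=\sum_FF$ shows that some combination of the functions $F$, with all coefficients
positive, is constant. For this combination \eqref{eq:fpol} is an equality. Hence it is an
equality for each $F$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:zero}
For every subuniverse $B\subseteq S^l$ there is a function $\psi\colon S^l\to[0,\infty]$ with zero
set $B$ that is improved by all fractional polymorphisms and is finite on all tuples
$(a,\dots,a)$.
\end{lemma}

\begin{proof}
Write $B=\{b^1,\dots,b^m\}$. For $g\in\Pol^{(m)}(\Lambda)$, let $\Phi(g)$ be the vector
$(F(g(x)))_{F\in\calF,\,x\in S^m}$. Let $\beta=\frac1m\sum_j\Phi(\pi_j)$.

By Lemma~\ref{lem:linear}(a), a distribution on $\Pol^{(m)}(\Lambda)$ is a fractional polymorphism
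exactly when the mean of $\Phi$ is $\beta$. So $g\in\calC$ if and only if $\Phi(g)$ lies in the
smallest face of $\conv\Phi(\Pol^{(m)}(\Lambda))$ that contains $\beta$. Take an affine functional
that is nonnegative on this polytope and vanishes precisely on that face. It gives a function
\[
\Psi(g)=\sum_{x\in S^m}u_x(g(x)),\qquad u_x\in L,
\]
that is nonnegative on $\Pol^{(m)}(\Lambda)$ and vanishes exactly on the members of $\calC$.
Define
\[
\psi(y)=\min\{\Psi(g):g\in\Pol^{(m)}(\Lambda),\ g(b^1,\dots,b^m)=y\},
\]
where $\min\emptyset=\infty$. The zero set of $\psi$ is $\{g(b^1,\dots,b^m):g\in\calC\}=B$. The
constant operations show that $\psi(a,\dots,a)<\infty$.

Finally, let $\omega$ be a $q$-ary fractional polymorphism. Let $y^1,\dots,y^q\in\dom\psi$, with
minimizers $g^1,\dots,g^q$. Then
\[
\E_{c\sim\omega}\psi(c(y^1,\dots,y^q))\le\E_{c\sim\omega}\Psi(c(g^1,\dots,g^q))
=\frac1q\sum_j\Psi(g^j)=\frac1q\sum_j\psi(y^j).\qedhere
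\]
\end{proof}

\begin{lemma}\label{lem:loop}
If a subuniverse $B\subseteq S^2$ contains a closed walk $(a_0,a_1),\dots,(a_{l-1},a_0)$, then it
contains a pair $(a,a)$.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:zero}. Let $q>|S|$ be prime. By Lemma~\ref{lem:arity}(c) with the
trivial partition, $\Lambda$ has a cyclic fractional polymorphism of arity $q$.

Form a cyclic sequence $z_1,\dots,z_q$ by following the walk $\lfloor q/l\rfloor$ times and then
staying at $a_0$ for the remaining steps. The $q$ pairs $(z_j,z_{j+1})$ have average cost at most
$l\,\psi(a_0,a_0)/q$. A cyclic operation maps these pairs to a pair of the form $(a,a)$. Therefore
$\min_a\psi(a,a)\le l\,\psi(a_0,a_0)/q$. Letting $q\to\infty$ shows that this minimum is $0$.
\end{proof}

Let $\varphi(x)=(F(x))_{F\in\calF}$ and $P=\conv\varphi(S)$.

\begin{lemma}\label{lem:faces}
All operations in $\calC$ are idempotent. The map $\varphi$ is a bijection from $S$ onto the
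vertex set of $P$. Under this bijection, the subuniverses of $S$ are exactly the vertex sets of
the nonempty faces of $P$.
\end{lemma}

\begin{proof}
Let $e\in\calC$ be unary. By Lemma~\ref{lem:expand}, some unary fractional polymorphism $\rho$ is
supported on maps into $e(S)$. Applying $\rho$ after a cyclic fractional polymorphism shows that
$e(S)$ is admissible. Applying $\rho$ to $\nu$ gives a distribution $\mu\preceq\nu$ on $e(S)$. By
\eqref{eq:min}, $e(S)=S$. So all unary members of $\calC$ are permutations.

For $a\in S$, consider the subuniverse $\{(e'(a),e'(e(a))):e'\in\calC\text{ unary}\}$ of $S^2$. It
contains the closed walk formed by the pairs $(e^j(a),e^{j+1}(a))$. By Lemma~\ref{lem:loop},
$e'(a)=e'(e(a))$ for some permutation $e'$, so $e(a)=a$. Thus the identity is the only unary member
of $\calC$, which means that $\calC$ is idempotent.

By Lemmas~\ref{lem:linear} and~\ref{lem:zero}, the subuniverses of $S$ are exactly the sets of
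minimizers of functions in $L$. These are the preimages of the nonempty faces of $P$. Every
singleton is a subuniverse by idempotence, and the remaining claims follow.
\end{proof}

From now on we identify $S$ with the vertex set of $P$. Each \emph{edge} $\{a,b\}$ of $P$ is a
two-element subuniverse, and the edges form a connected graph on $S$.

\begin{lemma}\label{lem:pair}
There is a binary fractional polymorphism $\omega$ supported on commutative operations. There are
also commutative $g_1,g_2\in\calC$ such that $\{g_1(a,b),g_2(a,b)\}=\{a,b\}$ for every edge
$\{a,b\}$.
\end{lemma}

\begin{proof}
For $a,b\in S$, the subuniverse $\{(s(a,b),s(b,a)):s\in\calC\text{ binary}\}$ contains $(a,b)$ and
$(b,a)$. By Lemma~\ref{lem:loop}, some $s\in\calC$ has $s(a,b)=s(b,a)$.

Suppose that a binary $t\in\calC$ does not commute at $(a,b)$. Choose $s\in\calC$ that commutes at
$(t(a,b),t(b,a))$. Then $s[t]$ commutes at $(a,b)$ and at every pair where $t$ does. Repeating
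this step gives a commutative member of $\calC$, and Lemma~\ref{lem:expand} gives $\omega$.

Fix $g_1\in\supp\omega$. For a commutative $s\in\calC$ and an edge $\xi=\{a,b\}$, put
$s\langle\xi\rangle=1$ if $s(a,b)=g_1(a,b)$, and $s\langle\xi\rangle=0$ otherwise. Some $u\in L$
has $u(a)\ne u(b)$, so Lemma~\ref{lem:linear}(a) gives
\begin{equation}\label{eq:fair}
\E_{s\sim\omega}\,s\langle\xi\rangle=\tfrac12 .
\end{equation}
We need a commutative member of $\calC$ that vanishes on all edges. Suppose there is none. Let $I$
be a minimal set of edges such that no commutative member of $\calC$ vanishes on all of $I$. By
\eqref{eq:fair}, $I$ contains two distinct edges $\xi$ and $\xi'$. By minimality there are
commutative $t,t'\in\calC$ that vanish on $I\setminus\{\xi\}$ and $I\setminus\{\xi'\}$,
respectively. Necessarily $t\langle\xi\rangle=t'\langle\xi'\rangle=1$.

For $s\in\supp\omega$, the operation $s(t,t')\in\calC$ is commutative. It vanishes on
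$I\setminus\{\xi,\xi'\}$ by idempotence, and it agrees with $s$ on $\xi$ and $\xi'$. Hence
$s\langle\xi\rangle+s\langle\xi'\rangle\ge1$. By \eqref{eq:fair} this sum has mean $1$, so it
equals $1$ for every $s\in\supp\omega$. But it equals $2$ for $s=g_1$, a contradiction.
\end{proof}

\subsection{Three types of coordinates}

Let $v$ satisfy $d_v(S)\ge2$. Choose a congruence $\eta_v\supseteq\theta_v$ of $S$ that is maximal
among those with at least two classes, and put $Y_v=S/\eta_v$. The operations of $\calC$ act on
$Y_v$. Fix an element $h_0\in S$. We assign to $v$ a type and a set $T_v\subseteq S$.
\begin{itemize}
\item For $i\in\{1,2\}$, the coordinate $v$ has \emph{type $i$} if $Y_v$ has a proper subuniverse
$T$ with $g_i(T,Y_v)\subseteq T$. (If both values of $i$ qualify, take $i=1$.) We let $T_v$ be the
preimage of such a $T$ in $S$.
\item Otherwise $v$ has \emph{type $3$}, and $T_v$ is the $\eta_v$-class of $h_0$.
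\end{itemize}
In all cases $T_v$ is a subuniverse that misses some $\eta_v$-class. Thus $d_v(T_v)<d_v(S)$.

The next lemma is a special form of the absorption theorem of Barto and Kozik \cite{BK}. Its
second step is the standard construction of a relation with a center, used also in \cite{Zhuk}.

\begin{lemma}\label{lem:indep}
Let $v$ have type $3$, and let $\alpha$ be a congruence of $S$ with $\alpha\not\subseteq\eta_v$.
Then every $\alpha$-class meets every $\eta_v$-class.
\end{lemma}

\begin{proof}
Write $Y=Y_v$. Consider a subuniverse $B\subseteq S\times Y$ for which all the sets
$B(x)=\{y:(x,y)\in B\}$ are nonempty. They are subuniverses by idempotence. We prove two claims
about such $B$. They apply equally to subuniverses of $Y\times Y$, by pulling the first coordinate
back to $S$.

\emph{Claim 1. If $B(x)=Y$ for some $x$, then $B=S\times Y$.}
Otherwise, by connectivity, there is an edge $\{a,b\}$ with $B(a)=Y\ne B(b)$. Choose $i$ with
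$g_i(b,a)=b$. Since $g_i$ preserves $B$, we get $g_i(B(b),Y)\subseteq B(b)$. Then $v$ has type $1$
or $2$, a contradiction.

\emph{Claim 2. If any two elements of $Y$ lie in a common set $B(x)$, then $B=S\times Y$.}
By Claim~1 it suffices to find $x$ with $B(x)=Y$. Suppose there is none. Let $\{y_1,\dots,y_l\}$ be
a smallest subset of $Y$ that lies in no $B(x)$. Then $l\ge3$. By idempotence,
\[
B'=\{(y,y'):\{y,y',y_3,\dots,y_l\}\subseteq B(x)\text{ for some }x\}
\]
is a subuniverse of $Y^2$. By the minimality of $l$, it contains $(y,y_3)$ and $(y_3,y)$ for all
$y$. Claim~1 gives $B'=Y^2$, although $(y_1,y_2)\notin B'$. This proves Claim~2.

Now let $\tau\subseteq Y^2$ be the image of $\alpha$. It is a reflexive symmetric subuniverse, and
it is not the equality relation. Its transitive closure is a congruence of $Y$, and so equals
$Y^2$ by the maximality of $\eta_v$. Thus $\tau^{2^j}=Y^2$ for some $j$, where powers denote
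relational composition. By Claim~2, a reflexive symmetric subuniverse whose square is $Y^2$ is
itself $Y^2$. Using this $j$ times gives $\tau=Y^2$.

Consequently $B=\{(x,x'/\eta_v):(x,x')\in\alpha\}$ satisfies the hypothesis of Claim~2. Hence
$B=S\times Y$, which is the statement of the lemma.
\end{proof}

Fix a type $i\in\{1,2,3\}$. For a subuniverse $Q\subseteq S$, define
\[
U(Q)=\{v\text{ of type }i:d_v(Q)=d_v(S)\},\qquad Q^\circ=\bigcap_{v\in U(Q)}T_v ,
\]
with $Q^\circ=S$ if $U(Q)$ is empty. Note that $Q'\subseteq Q$ implies
$(Q')^\circ\supseteq Q^\circ$. Note also that $Q$ meets every $\eta_v$-class when $v\in U(Q)$.

\begin{lemma}\label{lem:helly}
For every subuniverse $Q\subseteq S$ we have $Q\cap Q^\circ\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $U(Q)=\{v_1,\dots,v_l\}$. We may assume $l\ge1$.

Suppose first that $i\in\{1,2\}$. Choose $x_j\in Q\cap T_{v_j}$ for each $j$. The element
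$g_i(x,x')$ lies in $T_{v_j}$ as soon as $x$ or $x'$ does. So combining $x_1,\dots,x_l$ by $g_i$
gives an element of $Q\cap Q^\circ$.

Now let $i=3$. Put $\alpha_0=S^2$ and $\alpha_j=\alpha_{j-1}\cap\eta_{v_j}$. We show by induction
that $Q$ meets every $\alpha_j$-class. This suffices, since $Q^\circ$ is the $\alpha_l$-class of
$h_0$.

The case $j=0$ is clear, and so is the step when $\alpha_{j-1}\subseteq\eta_{v_j}$. Otherwise
Lemma~\ref{lem:indep} identifies $S/\alpha_j$ with the full product
$(S/\alpha_{j-1})\times Y_{v_j}$, on which $\calC$ acts coordinatewise. Take a nonnegative
$u\in L$ with zero set $Q$, and let $\bar u(x)$ be the minimum of $u$ on the $\alpha_j$-class of
$x$. Since $\alpha_j$ is a congruence, $\bar u$ is improved by all fractional polymorphisms. Thus
$\bar u\in L$ by Lemma~\ref{lem:linear}(b).

View $\bar u$ as a function on the product. Apply Lemma~\ref{lem:linear}(a) twice with the
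distribution $\omega$ of Lemma~\ref{lem:pair}. By commutativity,
\[
\bar u(z,y)+\bar u(z',y')=2\,\E_{s\sim\omega}\,\bar u\bigl(s(z,z'),s(y,y')\bigr)
=\bar u(z,y')+\bar u(z',y).
\]
Fix $(z,y)$. The induction hypothesis gives $y'$ with $\bar u(z,y')=0$. Since $v_j\in U(Q)$, there
is also $z'$ with $\bar u(z',y)=0$. Hence $\bar u(z,y)=0$, so $Q$ meets the class $(z,y)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}

We keep the type $i$ fixed and run the peeling argument of Carath\'eodory's theorem until half of
the mass is removed. Let $b=\E_\nu\varphi$. For a subuniverse $Q\subseteq S$ and
$0\le\lambda\le\frac12$, call the pair $(Q,\lambda)$ \emph{good} if
\[
b=\lambda y+(1-\lambda)z\qquad\text{for some }y\in\conv Q^\circ,\ z\in\conv Q .
\]
The pair $(S,0)$ is good. Choose an inclusion-minimal $Q$ that occurs in a good pair. By
compactness, there is a largest $\lambda$ for which $(Q,\lambda)$ is good. Take $y$ and $z$ as
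above.

The point $z$ lies in the relative interior of $\conv Q$. Otherwise it lies in a proper face,
whose vertex set $Q'$ is a subuniverse by Lemma~\ref{lem:faces}. Since
$(Q')^\circ\supseteq Q^\circ$, the pair $(Q',\lambda)$ would be good, contrary to minimality.

Suppose $\lambda<\frac12$. Take $h\in Q\cap Q^\circ$ by Lemma~\ref{lem:helly}. For small
$\delta>0$ we can write $z=\delta h+(1-\delta)z'$ with $z'\in\conv Q$. Then
$(Q,\lambda+(1-\lambda)\delta)$ is good, contrary to the choice of $\lambda$. So
$\lambda=\frac12$.

Put $S_{2i-1}=Q^\circ$ and $S_{2i}=Q$. Both sets are subuniverses, hence admissible. Let
$\nu_{2i-1}$ and $\nu_{2i}$ be distributions on them with means $y$ and $z$. Consider a coordinate
$v$ of type $i$. If $v\notin U(Q)$, then $d_v(Q)<d_v(S)$. If $v\in U(Q)$, then
$Q^\circ\subseteq T_v$, so $d_v(Q^\circ)<d_v(S)$.

Doing this for $i=1,2,3$ gives six distributions whose average has mean $b$. Every $v$ with
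$d_v(S)\ge2$ has one of the three types, so the proposition follows. \qed

\section{Proof of Theorem \ref{th:bounded}}\label{sec:bounded}

Let $n$ be the largest arity in $\Gamma$ and $p$ the least prime above $|D|$. Let $\calO$ be the
set of all cyclic $p$-ary operations on $D$, and put $\calO_\Gamma=\calO\cap\Pol^{(p)}(\Gamma)$.
For $\bx=(\bx^1,\dots,\bx^p)\in(\dom f_i)^p$, write $\bar f_i(\bx)=\frac1p\sum_jf_i(\bx^j)$.

If $\calO_\Gamma$ is empty, put $\delta=1$. Otherwise put
\[
\delta=\min_{\mu}\ \max_{i,\ \bx\in(\dom f_i)^p}
\bigl(\E_{s\sim\mu}f_i(s(\bx))-\bar f_i(\bx)\bigr),
\]
where $\mu$ ranges over the distributions on $\calO_\Gamma$. The minimum is attained, and it is
positive because $\Gamma$ has no cyclic fractional polymorphism. Let $M$ be the largest difference
between two finite values of the same $f_i$. Set
\[
\varepsilon=\frac{\delta}{M+1}\in(0,1],\qquad N=N(|\calO|,n,\varepsilon),\qquad
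\kappa=|\calO|^N .
\]
The number $\delta$ is the value of a linear program, so $\kappa$ is computable.

Let $\bR=(V,r_1,\dots,r_k)\in\calH_\Gamma$. Apply Lemma~\ref{lem:arity}(c) to $\Gamma_\bR$ and its
sorts. It gives a $p$-ary fractional polymorphism $\omega$ supported on families in $\calO^V$. Let
$S\subseteq\calO^V$ be the set of all families that are polymorphisms of $\Gamma_\bR$. Let $\calF$
consist of the functions
\[
F_{i,\bv,\bx}(g)=f_i(g_\bv(\bx)),\qquad i\in[k],\quad\bv\in r_i,\quad\bx\in(\dom f_i)^p .
\]
They are finite on $S$, depend on at most $n$ coordinates, and have oscillation at most $M$.

We check that $S$ is admissible. A family $c\in\supp\omega$ defines an operation $\hat c$ on $S$
by composition:
\[
\hat c(g^1,\dots,g^p)_v=c_v(g^1_v,\dots,g^p_v).
\]
The result is a polymorphism of $\Gamma_\bR$. Its components are cyclic because the $g^j_v$ are,
so it lies in $S$. The operation $\hat c$ preserves each $\theta_v$, and it is cyclic because the
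$c_v$ are. Inequality \eqref{eq:fpol} for $f_i^\bv$, at the tuples
$g^1_\bv(\bx),\dots,g^p_\bv(\bx)$, says that the distribution of $\hat c$ improves
$F_{i,\bv,\bx}$. So $S$ is admissible.

We may also regard $\omega$ as a distribution on $S$, and then
$\E_\omega F_{i,\bv,\bx}\le\bar f_i(\bx)$. Theorem~\ref{th:sparse} gives $g^1,\dots,g^N\in S$ such
that
\begin{equation}\label{eq:approx}
\frac1N\sum_{j=1}^Nf_i(g^j_\bv(\bx))\le\bar f_i(\bx)+\varepsilon M<\bar f_i(\bx)+\delta
\qquad\text{for all }i,\bv,\bx .
\end{equation}

We finish with the coloring argument of \cite{KRT}. Give $v\in V$ the color
$(g^1_v,\dots,g^N_v)\in\calO^N$. If $\chi(\bR)>\kappa$, this coloring is improper. So there is one
color $(s_1,\dots,s_N)$ and, for every $i$, a tuple $\bv^i\in r_i$ whose entries all have this
color. Then $g^j_{\bv^i}(\bx)=s_j(\bx)$ for all $i$, $j$ and $\bx$.

In particular each $s_j$ preserves every $\dom f_i$, so $s_j\in\calO_\Gamma$ and $\calO_\Gamma$ is
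nonempty. By \eqref{eq:approx}, the uniform distribution on $s_1,\dots,s_N$ contradicts the
definition of $\delta$. Therefore $\chi(\bR)\le\kappa$. \qed

\section{Proof of Theorem \ref{th:dich}}\label{sec:dich}

If some $\bR\in\calH$ lies outside $\calH_\Gamma$, then hardness follows from
Theorem~\ref{th:known} and Proposition~\ref{prop:lift}.

It remains to compute $\opt(\calI)$ when the structure $\bR$ of $\calI$ lies in $\calH_\Gamma$. We
cannot run the algorithm for $\VCSP(\Gamma_\bR)$, since the domain of $\Gamma_\bR$ grows with the
input and its fractional polymorphisms are not given. Let $Z_v$ be the set of values taken at $v$
by feasible assignments. Computing these sets may be NP-hard, but the following substitute is
enough.

\begin{proposition}\label{prop:sets}
Given $\bR\in\calH_\Gamma$, one can compute in polynomial time sets $K_v\subseteq D$ such that:
\begin{itemize}
\item[(a)] $Z_v\subseteq K_v$ for all $v$;
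\item[(b)] $\Gamma_\bR$ has a unary fractional polymorphism $\rho$ with $e_v(K_v)\subseteq Z_v$
for all $e\in\supp\rho$ and all $v$.
\end{itemize}
\end{proposition}

The algorithm outputs $\BLP(\calI,K)$. It is correct because
\[
\opt(\calI)\ \ge\ \BLP(\calI,K)\ \ge\ \BLP(\calI,Z)\ =\ \opt(\calI).
\]
The first inequality follows from (a). For the second, take a solution of the program for $K$ and
push all its distributions forward by a random $e\sim\rho$. The marginals stay consistent, they
are supported on the sets $Z_v$ by (b), and the cost does not increase by \eqref{eq:fpol}.

The equality is Theorem~\ref{th:blp} for the language $\Gamma_\bR$. We apply it to the copy of
$\calI$ that imposes $D_v$ on each $v$ and $f_i^\bv$ on each $\bv\in r_i$. The distribution $\rho$
is used only in this analysis and is never computed.

\subsection{Proof of Proposition \ref{prop:sets}}

We use a finite structure $\bB$ modeled on the one in \cite{Tak}, and take its product with the
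input, in the spirit of the crisp dichotomy of \cite{GM}.

Let $p$ be the least prime above $|D|$. The elements of $\bB$ are all triples
$\gamma=(A_\gamma,e_\gamma,t_\gamma)$, where $A_\gamma\subseteq D$ is nonempty, $e_\gamma$ is a map
$D\to A_\gamma$, and $t_\gamma$ is an idempotent cyclic $p$-ary operation on $A_\gamma$. For $f_i$
of arity $n$ and $\bar\gamma=(\gamma_1,\dots,\gamma_n)$, put
\[
\varrho_{i,\bar\gamma}=\dom f_i\cap(A_{\gamma_1}\times\dots\times A_{\gamma_n}).
\]
The tuple $\bar\gamma$ belongs to the $i$-th relation of $\bB$ if $(e_{\gamma_1},\dots,e_{\gamma_n})$
maps $\dom f_i$ into $\varrho_{i,\bar\gamma}$ and $(t_{\gamma_1},\dots,t_{\gamma_n})$ preserves
$\varrho_{i,\bar\gamma}$. The structure $\bB$ depends only on $\Gamma$.

Define a crisp instance $\calJ$ as follows. It has a variable $(v,\gamma)$ with domain $A_\gamma$
for every $v\in V$ and every $\gamma$. For each $\bv\in r_i$ and each $\bar\gamma$ in the $i$-th
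relation of $\bB$, it imposes $\varrho_{i,\bar\gamma}$ on
$((v_1,\gamma_1),\dots,(v_n,\gamma_n))$. Put
\[
K_v=\{a\in D:\text{for every $\gamma$, some solution $z$ of $\calJ$ has }
z(v,\gamma)=e_\gamma(a)\}.
\]

\begin{itemize}
\item {\bf Running time.} Let every variable of $\calJ$ range over the product
$\prod_\gamma A_\gamma$, with the constraints on $(v,\gamma)$ reading only coordinate $\gamma$.
Then $\calJ$, with the value of one variable prescribed, is an instance of a fixed crisp language.
The operation $(t_\gamma)_\gamma$ is an idempotent cyclic polymorphism of this language. By
Theorem~\ref{th:known}, each of the $O(|V|)$ tests takes polynomial time.

\item {\bf Property (a).} If $h$ is feasible for $\calI$, then $z(v,\gamma)=e_\gamma(h(v))$ is a
solution of $\calJ$. Hence $h(v)\in K_v$.

\item {\bf Property (b).} Apply Lemma~\ref{lem:arity} to $\Gamma_\bR$ and its sorts. It gives sets
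$A_v\subseteq D$, a polymorphism $t$, and a unary fractional polymorphism $\rho$. Fix
$e\in\supp\rho$ and put $\gamma_v=(A_v,e_v,t_v|_{A_v})$. Since $e$ and $t$ are polymorphisms of
$\Gamma_\bR$, the map $v\mapsto\gamma_v$ is a homomorphism $\bR\to\bB$.

Let $a\in K_v$. The definition of $K_v$, used with $\gamma=\gamma_v$, gives a solution $z$ of
$\calJ$ with $z(v,\gamma_v)=e_v(a)$. The assignment $u\mapsto z(u,\gamma_u)$ is feasible for
$\calI$. Hence $e_v(a)\in Z_v$. \qed
\end{itemize}

\end{document}
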